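\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Pairwise incident planes in arbitrary characteristic}
\author{Claude}
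\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Over an algebraically closed field, a maximal family of pairwise incident lines in $\PP^N$, $N\ge2$, is always infinite. Planes behave differently. Following Morin~\cite{morin}, who classified the irreducible families over $\CC$, a family of pairwise incident planes is called \emph{complete} if it contains every plane which meets all of its members. Finite complete families exist. How many planes can they have?

Over $\CC$ O'Grady~\cite{og} proved that a finite complete family spans a $\PP^5$ or a $\PP^6$, and that only one family spans a $\PP^6$. In $\PP^5$ he bounded the cardinality by $20$, and for $10\le k\le16$ he found families of $k$ planes with at least $20-k$ moduli. A family of $20$ planes was then constructed by Donten-Bury, van Geemen, G.~Kapustka, M.~Kapustka and Wi\'sniewski~\cite{dgkkw}. Kapustka and Verra~\cite{kv} proved that it is unique, and constructed families of the intermediate cardinalities.

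In this paper the ground field $\KK$ is algebraically closed of any characteristic $p\ge0$. We will find the sharp upper bound for every $p$. The bound $20$ fails exactly when $p=2$, and in that case we will determine all the possible cardinalities. In order to state the result we recall O'Grady's family in $\PP^6$. Given a basis $v_0,\ldots,v_6$ of $\KK^7$, it consists of the planes
\begin{equation}\label{fano}
\begin{gathered}
\Lambda_1=\PP\la v_0,v_1,v_2\ra,\quad \Lambda_2=\PP\la v_2,v_3,v_4\ra,\quad \Lambda_3=\PP\la v_0,v_4,v_5\ra,\\
\Lambda_4=\PP\la v_1,v_3,v_5\ra,\\
\Lambda_5=\PP\la v_0,v_3,v_6\ra,\quad \Lambda_6=\PP\la v_1,v_4,v_6\ra,\quad \Lambda_7=\PP\la v_2,v_5,v_6\ra.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:main}
A finite complete family of pairwise incident planes in $\PP^N_{\KK}$, $N\ge5$, spans a space of dimension $5$ or $6$. Up to projectivities there is exactly one which spans a $\PP^6$, namely~\eqref{fano}. The following hold for those which span a $\PP^5$.
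\begin{enumerate}
\item If $p=2$, the cardinalities that occur are exactly
\[
10,\ 11,\ 12,\ 13,\ 14,\ 15,\ 16,\ 17,\ 19,\ 22.
\]
The families of $22$ planes are parametrized by an irreducible rational variety, and they have $10$ moduli.
\item If $p\ne2$, the cardinality is at least $9$ and at most $20$. Every $k$ with $10\le k\le20$ occurs, and the families of $k$ planes have exactly $20-k$ moduli. The family of $20$ planes is unique up to projectivities.
\end{enumerate}
\end{thm}

Section~\ref{sec:six} deals with families which do not fit in a $\PP^5$. In Section~\ref{sec:constr} we translate the problem in terms of Lagrangian subspaces of $\bw^3\KK^6$ and construct examples. In Section~\ref{sec:upper} we prove the upper bounds and count moduli. For $p\ne2$ we use neither Hyperk\"ahler geometry nor Pl\"ucker's formulae. Instead we show that a complete family of $k$ planes gives a smooth point of a parameter space of dimension $55-k$, and the bound becomes the inequality $55-k\ge\dim\mathrm{PGL}_6$. In Section~\ref{sec:lower} we prove that there is no complete family of $9$ planes if $p=2$.

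Some remarks are in order. The theorem leaves one cardinality undecided: we do not know whether $9$ occurs when $p\ne2$. This is not settled in~\cite{og} either. The configurations studied in~\cite{kv} span a Lagrangian subspace, so they have at least $10$ members; for such families our list is complete in every characteristic. Families of $10$ planes are the subject of~\cite{dm}.

A set of $22$ pairwise incident planes in $\PP^5(\FF_4)$ is well known to finite geometers as the Mathieu dual hyperoval, see~\cite{yo}. The points of Item~(1) are that $22$ is the maximum, that it is attained with $10$ moduli, and that the list of cardinalities has gaps. The special behaviour of $p=2$ comes from a quadratic form on $\bw^3\KK^6$, which Eisenbud, Popescu and Walter~\cite{epw} used to construct non-classical Enriques surfaces. The models with quintic del Pezzo surfaces and with divisors in $\PP^2\times\PP^2$ are adapted from~\cite{kv}. The uniqueness statement for $p=0$ is the theorem of~\cite{kv} mentioned above, and we deduce from it the case of odd $p$.

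\vskip2mm\noindent
{\bf Notation and conventions.} A \emph{family} is a set of pairwise incident planes. We let $V=\KK^6$ and $G=\Gr(3,V)\subset\PP(\bw^3V)$; thus $\dim G=9$ and $\deg G=42$. We identify $W\in G$ with the plane $\PP(W)$, and we let $e_W$ be a generator of $\bw^3W$. The ordered complete families of $k$ planes form a constructible subset of $G^k$, on which $\mathrm{PGL}(V)$ acts freely by Corollary~\ref{crl:simple}. The \emph{number of moduli} is its dimension minus $35$.

\section{Families whose span has dimension greater than $5$}\label{sec:six}

The results of this section are due to O'Grady~\cite[\S2]{og} over $\CC$. We give a condensed version of his argument, valid for every $p$.

Let $T$ be a finite complete family in $\PP^N$. Only finitely many planes meet all members of $T$. Hence $T$ is not contained in a $\PP^4$, and no line meets all of its members. Moreover
\begin{equation}\label{onepoint}
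\text{two distinct members of $T$ meet in exactly one point.}
\end{equation}
Indeed, if they met in a line, every plane of the pencil which they generate would meet all members of $T$.

\begin{prp}
The family~\eqref{fano} is complete. Every finite complete family whose span has dimension greater than $5$ is projectively equivalent to it.
\end{prp}

\begin{proof}
Let $H=\PP\la v_0,\ldots,v_5\ra$, $\Pi=\PP\la v_0,v_2,v_4\ra$, and $L_i=\Lambda_i\cap H$ for $i=5,6,7$. We make three observations.

(a) A line of $H$ which meets $\Lambda_1,\Lambda_2,\Lambda_3$ also meets $\Pi$. In fact projection from $\Pi$ maps these planes to three non-collinear points.

(b) A line of $H$ which meets $\Lambda_1,\ldots,\Lambda_4$ is one of $L_5,L_6,L_7$. To see this, apply (a) to each triple of the four planes. The line meets all eight planes spanned by one vector from each of the pairs $\{v_i,v_{i+3}\}$, $0\le i\le2$. So its Pl\"ucker vector is a combination of the $v_i\wedge v_{i+3}$, and being decomposable it has a single term.

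(c) Three pairwise incident planes, not contained in $H$ and containing $L_5,L_6,L_7$ respectively, have a common point outside $H$. Indeed they lie in one $\PP^6\supset H$. In $\PP^6\setminus H$ they are affine planes with independent direction spaces, so their pairwise intersection points coincide.

Let $\Lambda$ be a plane meeting $\Lambda_1,\ldots,\Lambda_7$. If $\Lambda\not\subset H$ then $\Lambda\cap H$ is a line, and (b), (c) give $\Lambda\in\{\Lambda_5,\Lambda_6,\Lambda_7\}$. If $\Lambda\subset H$ then it is spanned by points $av_0+a'v_3$, $bv_1+b'v_4$, $cv_2+c'v_5$ such that
\[
a'b'c'=abc'=a'bc=ab'c=0.
\]
The solutions are $\Lambda_1,\ldots,\Lambda_4$. Thus~\eqref{fano} is complete.

Now let $T$ be as in the statement. Two members $\Lambda_1,\Lambda_2$ meet in a point $x$ and span a $\PP^4$. Some member $\Lambda_3$ neither contains $x$ nor lies in this $\PP^4$, for otherwise all planes of the $\PP^4$ through $x$ would belong to $T$. We may write $\Lambda_1,\Lambda_2,\Lambda_3$ as in~\eqref{fano}. By~\eqref{onepoint} we have $\Pi\notin T$, so some $\Lambda_4\in T$ misses $\Pi$. It lies in $H$ by (a), and we may take its intersections with $\Lambda_1,\Lambda_2,\Lambda_3$ as $[v_1],[v_3],[v_5]$.

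By (b) and~\eqref{onepoint}, the members not contained in $H$ cut $H$ in distinct lines among $L_5,L_6,L_7$. If only one line occurred, it would meet all members of $T$. If only two occurred, their span would meet each member in at least a line, so every plane of this $\PP^3$ would belong to $T$. Hence all three occur. By (c), $T$ contains a copy of~\eqref{fano}, and therefore equals it.
\end{proof}

A finite family which is complete in $\PP^5$ stays complete in any $\PP^N\supset\PP^5$, because no line meets all of its members. From now on all families lie in $\PP(V)$.

\section{Finite complete families in $\PP^5$}\label{sec:constr}

Choose a volume form on $V$ and let $\omega(\alpha,\beta)=\vol(\alpha\wedge\beta)$, a symplectic form on $\bw^3V$. Planes $W,W'$ are incident if and only if $\omega(e_W,e_{W'})=0$.

If $p=2$ there is a unique quadratic form $q$ which has polar form $\omega$ and vanishes on $G$. Given $V=\la v\ra\oplus V_0$, it is
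\[
q(\alpha+v\wedge\beta)=\vol(v\wedge\beta\wedge\alpha),\qquad \alpha\in\bw^3V_0,\quad \beta\in\bw^2V_0.
\]
A \emph{Lagrangian} is a $10$-dimensional $\omega$-isotropic subspace of $\bw^3V$ on which, if $p=2$, the form $q$ vanishes as well. Examples are $F_v=v\wedge\bw^2V$ and the affine tangent space $S_W=\bw^2W\wedge V$ to $G$ at $W$. For a Lagrangian $A$ we let $\Theta_A$ be the \emph{scheme} $\PP(A)\cap G$. Its tangent space at $W$ is $(A\cap S_W)/\la e_W\ra$.

The \emph{rank} of a family $T$ is the dimension of the span $B$ of the vectors $e_W$, $W\in T$. The following is essentially Claim~3.2 of~\cite{og}.

\begin{clm}\label{clm:lagr}
A finite complete family $T$ has rank $9$ or $10$. It is the support of $\PP(B^\perp)\cap G$, and of $\Theta_A$ for every Lagrangian $A\supset B$. Conversely, if $\Theta_A$ is finite and its points span the Lagrangian $A$, then they form a complete family.
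\end{clm}

\begin{proof}
The space $B$ is isotropic, also for $q$ if $p=2$, so it lies in a Lagrangian $A$, and $A\subset B^\perp$. The points of $\PP(B^\perp)\cap G$ are the planes meeting all members of $T$. If they are finite in number then $\dim\PP(B^\perp)\le10$, that is $\dim B\ge9$. The converse holds because $A^\perp=A$.
\end{proof}

Let $Y\subset\PP(M)$ be smooth and locally closed, and let $f$ be a quadratic form on $M$ with polar form $b$. We let $\Crit(f)\subset Y$ be the scheme of points $[\alpha]$ such that $b(\alpha,\cdot)$ vanishes on the affine tangent space to $Y$ at $[\alpha]$. If $p\ne2$, this is the singular scheme of the divisor $\{f=0\}\subset Y$. If $p=2$, it is defined by the partial derivatives of a local expression of $f$. In that case it makes sense for any section of the square of a line bundle, and it does not change if a square is added to $f$. A reduced isolated critical point is called \emph{non-degenerate}.

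We now describe the construction which gives our examples. Write $V=\la v\ra\oplus V_0$, and pair $\bw^2V_0$ with $\bw^3V_0$ by $\la\beta,\alpha\ra=\vol(v\wedge\beta\wedge\alpha)$. Let $K\subset\bw^2V_0$ be a subspace, $M\subset\bw^3V_0$ its annihilator, and
\[
Y=\PP(M)\cap\Gr(3,V_0).
\]
The annihilator of the affine tangent space to $\Gr(3,V_0)$ at $U$ is $\bw^2U$. So the intersection is transverse exactly on $Y^0=\{U\in Y\mid K\cap\bw^2U=0\}$. A quadratic form $f$ on $M$, with polar form $b$, defines the Lagrangian
\[
A(K,f)=\{\alpha+v\wedge\beta\mid \alpha\in M,\ \la\beta,\cdot\ra|_M=b(\alpha,\cdot)\}.
\]

\begin{lmm}\label{lmm:model}
Let $A=A(K,f)$. Then $A\cap F_v=v\wedge K$. The scheme $\Theta_A\setminus\PP(F_v)$ maps to $Y$, and the fiber over $U=[\alpha]$ consists of the $\beta\in\bw^2U$ such that $\la\beta,\cdot\ra|_M=b(\alpha,\cdot)$. The part lying over $Y^0$ is isomorphic to $\Crit(f)\subset Y^0$.
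\end{lmm}

\begin{proof}
If $\alpha\neq0$, then $\alpha+v\wedge\beta$ is decomposable if and only if $\alpha$ spans some $\bw^3U$ and $\beta\in\bw^2U$. This makes $G\setminus\PP(F_v)$ a vector bundle over $\Gr(3,V_0)$. Over $Y^0$ the map $\bw^2U\to M^\vee$ is an embedding of vector bundles, whose image is the annihilator of the affine tangent space to $Y^0$. The lemma follows.
\end{proof}

Let $K$ be general of dimension $4$. By Bertini's theorem $\PP(K)$ meets $\Gr(2,V_0)$ in five points, which span it, and $Y=Y^0\subset\PP^5$ is a quintic del Pezzo surface. Thus $Y$ is the blow-up of $\PP^2$ at four points in general position, and it is projectively normal. Claim~\ref{clm:lagr} and Lemma~\ref{lmm:model} give the following.

\begin{crl}\label{crl:delpezzo}
Suppose that a section of $\cO_Y(2)$ on the quintic del Pezzo surface has exactly $n$ critical points, and that they span $\PP^5$. Then there is a complete family of $n+5$ planes, of rank $10$.
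\end{crl}

\begin{crl}\label{crl:twenty}
If $p\ne2$, there is a complete family of $20$ planes, of rank $10$.
\end{crl}

\begin{proof}
As in~\cite{kv}, take the section whose divisor is the union of the ten lines of $Y$. This curve spans $\PP^5$ and has $15$ singular points, three on each line.
\end{proof}

\emph{For the rest of this section $p=2$.} The Lagrangians are the maximal linear subspaces of the smooth quadric $\{q=0\}$. They form two families, each an irreducible rational variety of dimension $45$. Two Lagrangians belong to the same family if and only if their intersection has even dimension; see~\cite[\S1]{epw}. Let $\LL_-$ be the family which contains the spaces $S_W$, and $\LL_+$ the other one. Then $F_v\in\LL_+$, since $\dim(F_v\cap S_W)=3$ for $v\notin W$.

We will need a second model, which over $\CC$ is described in~\cite[\S2]{kv}.

\begin{lmm}\label{lmm:verra}
Let $A$ be a Lagrangian with $A\cap S_W=\la e_W\ra$. Projection from $e_W$ identifies $\Theta_A\setminus\{W\}$ with $\Crit(f)\subset\PP^2\times\PP^2\subset\PP^8$, for a form $f$ of bidegree $(2,2)$. The linear forms on $A$ vanishing at $e_W$ correspond to the forms of bidegree $(1,1)$. Every $f$ arises in this way.
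\end{lmm}

\begin{proof}
Write $V=W\oplus W'$ and $E=W\otimes\bw^2W'$. Then $e_W^\perp/\la e_W\ra=E\oplus E^\vee$, where $E^\vee=\bw^2W\otimes W'$. The Lagrangians in question correspond to the graphs of alternating maps $E\to E^\vee$, that is to the polar forms of quadratic forms $f$ on $E$.

The hyperplane section $G\cap\PP(e_W^\perp)$ is smooth away from $\PP(S_W)$. Its points there are
\[
w\wedge(w_1'+w_1)\wedge(w_2'+w_2),\qquad w,w_i\in W,\quad w_i'\in W'.
\]
The component of this vector in $E$ is the point $w\otimes(w_1'\wedge w_2')$ of the Segre variety. The component in $E^\vee$ is an arbitrary element of $(w\wedge W)\otimes\la w_1',w_2'\ra$, which is the annihilator of the affine tangent space to the Segre variety. The coefficient of $e_W$ is determined by these two components. We conclude as in Lemma~\ref{lmm:model}.
\end{proof}

\begin{prp}\label{prp:length}
Let $A$ be a Lagrangian with $\Theta_A$ finite. Then $\Theta_A$ is a local complete intersection, so a point of embedding dimension $e$ has length at least $2^e$. Moreover:
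\begin{enumerate}
\item If $A\in\LL_+$, then $\Theta_A$ has length $22$. Each point has even embedding dimension, and length $1$, $4$ or at least $6$.
\item If $A\in\LL_-$, then $\Theta_A$ has length $20$ and each point has odd embedding dimension. In particular there are at most $10$ points.
\end{enumerate}
\end{prp}

\begin{proof}
The smooth $9$-folds $G$ and $\PP(A)$ meet properly in the smooth $18$-fold $\{q=0\}$. Hence $\Theta_A$ is a local complete intersection, and its length is an intersection number which depends only on the family of $A$. The two numbers add up to $\deg G=42$. Apply Lemma~\ref{lmm:verra} to
\[
f=\sum(x_i^2y_jy_l+y_i^2x_jx_l),
\]
where $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$. The critical scheme is given by $[y_i]=[x_i^2]$ and $[x_i]=[y_i^2]$. So it is reduced, and in bijection with the $21$ points of $\PP^2(\FF_4)$. The corresponding $A$ belongs to $\LL_+$. Therefore the two numbers are $22$ and $20$. The parity statements follow from the formula for the tangent space.

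It remains to exclude length $5$ at a point $W$ with tangent space $\tau$ of dimension $2$. In the chart $\Hom(W,W')$ of $G$, the scheme $\Theta_A$ is cut out by the functions $\omega(a,\cdot)$, $a\in A$. Seven of them define a smooth surface germ tangent to $\tau$. For the others we may take $a\in A\cap S_W$. These have no linear term, and their quadratic term is the derivative of the determinant in the direction $a$. So the quadratic terms of the equations of $\Theta_A$ in the surface are derivatives of the binary cubic $\det|_\tau$, and they are squares because $p=2$. If two of them are independent, the length is $4$. If not, one of the two generators of the ideal can be chosen of order at least $3$, and the length is at least $6$.
\end{proof}

Most of our examples come from critical points of plane sextics. These are familiar from the theory of supersingular $K3$ surfaces~\cite{dk,sh}.

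\begin{lmm}\label{lmm:sextic}
Suppose that a ternary sextic form $F$ has exactly $n$ critical points, that no cubic contains them all, and that at least seven are non-degenerate. Then there is a complete family of $n+1$ planes.
\end{lmm}

\begin{proof}
The partial derivatives of $F$ are quintics, so a line contains at most five critical points. Hence four of the non-degenerate points are in general position. After adding the square of a cubic we may assume that $F$ vanishes at them. Then $F$ defines a section of $\cO_Y(2)$ on the blow-up $Y$ of the four points.

Near such a point $F=\alpha x^2+xy+\beta y^2+\cdots$. In the chart $y=xw$ the section is $\alpha+w+\beta w^2+x(\cdots)$, and the other chart is similar. So there are no critical points on the exceptional curves. Hyperplane sections of $Y$ correspond to cubics through the four points. Thus Corollary~\ref{crl:delpezzo} applies to the remaining $n-4$ points.
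\end{proof}

\begin{prp}\label{prp:examples}
If $p=2$, there are complete families of $k$ planes for $11\le k\le17$, for $k=19$ and for $k=22$.
\end{prp}

\begin{proof}
Let $a_1,a_2,a_3$ be independent linear forms in $x_1,x_2,x_3$. Put
\[
C_i=x_ia_i^2,\qquad F=x_1x_2x_3(C_1+C_2+C_3).
\]
Then $\partial_1F=x_2x_3(C_2+C_3)$ and $\partial_1\partial_2F=(x_3a_3)^2$, and similarly for the other indices. So the critical points are the vertices of the coordinate triangle, the zeros of $C_1+C_2+C_3$ on its sides, and the base points of the pencil $\la C_1+C_2,\,C_1+C_3\ra$ which lie off the triangle. We call the last ones \emph{inner} points. A critical point is degenerate if and only if all the $x_ia_i$ vanish there. In particular the inner points are non-degenerate, and they are simple base points.

\emph{First series.} Let $a_i^2=\sum_jn_{ij}x_j^2$ with $n_{ii}=1$. On the side $x_3=0$ we have
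\[
C_1+C_2+C_3=x_1^3+n_{21}x_1^2x_2+n_{12}x_1x_2^2+x_2^3.
\]
If $n_{12}n_{21}\ne1$, this cubic has three distinct roots and the side contains no base point. We then say that the side has type $0$. If $n_{12}n_{21}=1$, there is a multiple root at $P_3=\{a_1=a_2=0\}$. It is double if $n_{12}^3\ne1$ (type $1$), and triple if $n_{12}^3=1$ (type $2$). The point $P_3$ is the only base point, and the only degenerate point, on the side.

At $P_3$ the curve $C_1+C_3=0$ is smooth and tangent to the side, and $C_1+C_2$ agrees with the above binary cubic modulo $x_3^2$. So $P_3$ is a base point of multiplicity $2$ for type $1$, and $3$ for type $2$. The same holds on the other sides, with $P_1,P_2$ defined similarly. B\'ezout's theorem gives the following table.
\[
\begin{array}{l|ccccccc}
\text{types of the sides}&000&100&200&110&210&111&211\\\hline
\text{inner points}&9&7&6&5&4&3&2\\
\text{all critical points}&21&18&16&15&13&12&10
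\end{array}
\]
In each case a general matrix $(n_{ij})$ with the given types is invertible. If a side has type $0$, the determinant contains the product of its two free entries. Otherwise the determinant is $\nu+\nu^{-1}$, where $\nu=n_{12}n_{23}n_{31}$ is general.

Suppose that a cubic contains all the critical points. A side of type $0$ or $1$ carries at least four of them, so it is a component. Since inner points exist, the third side has type $2$. The residual line $\ell$ then contains the inner points and the point $P_i$ of that side. A line contains at most three base points, so we are in case $211$ and $\ell$ contains exactly three. Then some member of the pencil is the union of $\ell$ and a conic. For each $j$ this conic contains the subscheme of length $2$ of the side $x_j=0$ supported at $P_j$. So its restriction to every side is a square, and it is a double line. This is absurd, because $P_1,P_2,P_3$ are not collinear.

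\emph{Second series.} Let $a_1=x_1+\alpha x_2$, $a_2=\beta x_1+x_2+x_3$ and $a_3=x_2$. Apart from the vertices, there are two critical points on $x_1=0$ and none on $x_2=0$. The inner points are $[x,1,z]$ with
\[
z=x(x+\alpha)^2\ne0,\qquad (\beta x+1+z)^2=z.
\]
For $(\alpha,\beta)=(1,0)$ there are six inner points and three more points on $x_3=0$, hence $14$ critical points. For $\alpha\beta=1$ and $\alpha^3\ne1$, the inner points correspond to the four roots of $x^2(x+\alpha)^2+x+\beta^2$. There are two more points on $x_3=0$, hence $11$ critical points. In both cases at most two points are degenerate. A cubic through all the points would contain the sides $x_1=0$ and $x_3=0$, and the inner points would be collinear. This is impossible, as they are more than three.

Lemma~\ref{lmm:sextic} applies to all nine sextics.
\end{proof}

\begin{prp}\label{prp:ten}
If $p=2$, there is a complete family of $10$ planes.
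\end{prp}

\begin{proof}
Let $a_1,a_2,b_1,b_2,b_3$ be a basis of $V_0$, let $a_3=a_1+a_2$, and let $K$ be spanned by the three vectors $a_i\wedge b_i$. Up to scalars these are the only decomposable vectors of $K$. The set $Y\setminus Y^0$ consists of the three points $\la a_1,a_2,b_i\ra$. The seven non-zero coefficients of
\[
(b_1+x_1a_1)\wedge(b_2+x_2a_2)\wedge(b_3+x_3a_3),
\]
namely those of $1$, $x_i$ and $x_ix_j$ ($i<j$), form a basis of $M$. So the quadrics through three non-collinear points $p_1,p_2,p_3\in\PP^3$ define a map $\PP^3\dashrightarrow Y$. Off the three lines $p_ip_j$ it is an open embedding into $Y^0$. Quadratic forms on $M$ pull back to all the quartics which are singular at the $p_i$.

For general $t\in\KK$ consider
\[
F=z_1^3z_2+z_2^3z_3+z_3^3z_4+z_4^3z_1+(t+t^{-1})z_1z_2z_3z_4,
\]
and let $m_i=z_i^3z_{i+1}/z_1z_2z_3z_4$, with indices modulo $4$. In the torus the critical points are given by $m_i+m_{i+1}=t+t^{-1}$. Since $m_1m_2m_3m_4=1$, we get $m_i\in\{t,t^{-1}\}$. So there are finitely many critical points in the torus. Among them are the ten points
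\[
P^{\pm}_\zeta=[\zeta,\ t^{\pm1}\zeta^2,\ \zeta^4,\ t^{\pm1}\zeta^3],\qquad\zeta^5=1.
\]
These impose independent conditions on quadrics. Indeed each character of $\zeta$ occurs in two quadratic monomials, whose ratio takes different values at $P^+_\zeta$ and $P^-_\zeta$.

Choose $p_1,p_2,p_3$ among the $P^+_\zeta$. No three of the $P_\zeta^+$ are collinear, by Vandermonde. If some $P^-_\zeta$ were a combination of two of the $p_i$, the coefficients would be determined by the first and third coordinates, and the second coordinate would then determine $t$. So the other seven points lie off the lines $p_ip_j$. After adding a square, $F$ vanishes at the $p_i$. We obtain a quadratic form on $M$ with seven isolated critical points on $Y^0$ which span $M$.

Isolated zeros of a section of a rank $3$ bundle on a smooth $3$-fold persist under deformation. Hence a general $f$ also has seven critical points spanning $M$. For fixed $\alpha$, the form $b(\alpha,\cdot)$ is an arbitrary linear form vanishing at $\alpha$. A dimension count shows that for general $f$ the scheme $\Crit(f)$ is finite, and that $\Theta_{A(K,f)}$ has no point over $Y\setminus Y^0$. So $\Theta_{A(K,f)}$ is finite, and its points span $A(K,f)$. Since $\dim K$ is odd, $A(K,f)\in\LL_-$. By Proposition~\ref{prp:length} there are exactly ten points.
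\end{proof}

\section{Upper bound and number of moduli}\label{sec:upper}

For $p=2$ the upper bound follows from Proposition~\ref{prp:length}.

\begin{prp}\label{prp:uppertwo}
Let $p=2$. A finite complete family has at most $22$ members, and it does not have $18$, $20$ or $21$. The families of $22$ planes are in bijection with a dense open subset of $\LL_+$.
\end{prp}

\begin{proof}
A family of rank $9$ lies in a Lagrangian of each kind. So a finite complete family of $k>10$ planes has rank $10$, and spans some $A\in\LL_+$. Then $22-k=\sum(\mu-1)$, where $\mu$ runs over the lengths of the points of $\Theta_A$. Each summand is $0$, $3$ or at least $5$, so the sum is not $1$, $2$ or $4$. We have $k=22$ exactly when $\Theta_A$ is reduced. The condition that $\Theta_A$ be finite, reduced and span $A$ is open on $\LL_+$. It is non-empty by Proposition~\ref{prp:examples}.
\end{proof}

The next three results hold for every $p$. The first says that finite complete families are stable in the sense of geometric invariant theory.

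\begin{lmm}\label{lmm:stable}
Let $T$ be a complete family of $k<\infty$ planes, and let $U\subset V$ have dimension $r$, with $0<r<6$. Then
\[
\sigma(U):=\sum_{W\in T}\dim(W\cap U)<\frac{kr}{2}.
\]
\end{lmm}

\begin{proof}
The annihilators of the members of $T$ form a complete family in $\PP(V^\vee)$, so we may assume $r\le3$. If $L\subset\bw^3V$ is a subspace, at least $\dim L-\dim(L\cap B^\perp)$ members of $T$ are not orthogonal to $L$. Recall also that $\PP(B^\perp)\cap G$ is finite.

Let $U=\la v\ra$. The variety $\PP(F_v)\cap G$ has dimension $6$ and degree $5$, so $\dim(F_v\cap B^\perp)\le4$. Hence $\sigma(U)\le\min(5,k-6)<k/2$.

Let $r=2$ and $L=\bw^2U\wedge V$. Then $\PP(L)$ is a $\PP^3$ contained in $G$, so $\dim(L\cap B^\perp)\le1$. Hence at least three members miss the line $\PP(U)$. At most one contains it, by~\eqref{onepoint}. Thus $\sigma(U)\le k-2$.

Let $r=3$. If $U\in T$, then $\sigma(U)=k+2<3k/2$ because $k\ge9$. Otherwise some member misses $\PP(U)$. The planes meeting $\PP(U)$ in at least a line form $\PP(S_U)\cap G$. This is a cone over $\PP^2\times\PP^2$, of dimension $5$ and degree $6$. So $\dim(S_U\cap B^\perp)\le5$, and $\sigma(U)\le k-1+\min(6,k-5)<3k/2$.
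\end{proof}

\begin{crl}\label{crl:simple}
Let $\{W_1,\ldots,W_k\}$ and $\{W'_1,\ldots,W'_k\}$ be complete families of $k$ planes. A non-zero $g\in\End(V)$ with $g(W_i)\subset W'_i$ for all $i$ is invertible. In particular an endomorphism which preserves every $W_i$ is a scalar.
\end{crl}

\begin{proof}
We have $3\le\dim(W_i\cap\ker g)+\dim(W_i'\cap g(V))$. If $g$ is singular, summing over $i$ contradicts Lemma~\ref{lmm:stable}. For the last statement, subtract an eigenvalue.
\end{proof}

Let $R$ be the homogeneous coordinate ring of $G$. In every characteristic it is Cohen--Macaulay~\cite{ho}, with canonical module $R(-6)$. Moreover $\dim R_2=175$, so the quadrics containing $G$ form a vector space of dimension $35$.

\begin{lmm}\label{lmm:duality}
Let $l_1,\ldots,l_9$ be linear forms which cut a finite scheme $Z$ on $G$, and let $S=R/(l_1,\ldots,l_9)$. Let $\Xi\subset Z$ be a subscheme, with saturated ideal $J\subset S$. The cokernel of $S_n\to H^0(\cO_\Xi(n))$ is dual to $(0:_SJ)_{3-n}$. In particular no cubic form generates an ideal of length $1$ in $\cO_Z$.
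\end{lmm}

\begin{proof}
The ring $S$ is Gorenstein of dimension $1$, with canonical module $S(3)$. So the canonical module of $S/J$ is $(0:_SJ)(3)$. The cokernel is $H^1_{\mathfrak m}(S/J)_n$, and the first statement is graded local duality~\cite[\S3.6]{bh}. For $n=3$ it says that the map is onto if and only if $\Xi\ne Z$. If a cubic generated an ideal of length $1$, surjectivity for its zero scheme would imply surjectivity for $Z$.
\end{proof}

\emph{For the rest of this section $p\ne2$.} An element $X\in\End(V)$ acts on $\bw^3V$ as a derivation. Subtracting the scalar $\frac12\tr X$ from this action, we get an element $\widetilde X$ of the symplectic Lie algebra. The quadric $Q_X(\alpha)=\omega(\widetilde X\alpha,\alpha)$ has differential $2\omega(\widetilde X\alpha,\cdot)$ at $\alpha$. It contains $G$, because $\widetilde Xe_W\in S_W$. It is zero only if $X$ preserves all $3$-dimensional subspaces, that is if $X$ is a scalar. By a dimension count, every quadric containing $G$ is some $Q_X$.

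The following is the key step. It is analogous to the known relation between the defects of a nodal hypersurface and the syzygies of its Jacobian ideal.

\begin{prp}\label{prp:quadrics}
Let $T$ be a finite complete family and $A\supset B$ a Lagrangian. Let $\Xi\subset\Theta_A$ be defined at each point by the square of the maximal ideal. Then $\Xi$ imposes independent conditions on quadrics.
\end{prp}

\begin{proof}
Let $l_1,\ldots,l_{10}$ be a general basis of the linear forms vanishing on $A$. Since $\Theta_A$ is finite, $l_1,\ldots,l_9$ cut a finite scheme on $G$, and they form a regular sequence in $R$. Suppose that the statement fails. By Lemma~\ref{lmm:duality} there is a linear form $m_{10}\notin\la l_1,\ldots,l_9\ra$ such that $m_{10}J=0$ in $S$. Since $l_{10}\in J$, there are linear forms $m_1,\ldots,m_9$ such that
\[
Q=m_1l_1+\cdots+m_{10}l_{10}
\]
vanishes on $G$. The polynomial $Q$ is non-zero, so $Q=Q_X$ with $X$ not a scalar. It vanishes on $A$, so $\widetilde XA\subset A$.

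Let $g\in R$ be a form vanishing on $\Xi$, and write $gm_{10}=\sum_{i\le9}c_il_i$. Then $\sum_{i\le9}(gm_i+c_il_{10})l_i=0$ in $R$. As the sequence is regular, we get
\begin{equation}\label{killed}
gm_i\in(l_1,\ldots,l_{10}),\qquad i=1,\ldots,10.
\end{equation}

We claim that $X$ preserves each $W\in T$. If all the $m_i$ vanish at $e_W$, then so does the differential of $Q$, and $\widetilde Xe_W=0$. Otherwise~\eqref{killed} shows that $\Theta_A=\Xi$ at $W$. Thus the maximal ideal $\mathfrak n$ of $\cO_{\Theta_A,W}$ has square zero. Since $X$ preserves both $\PP(A)$ and $G$, it induces a derivation $D$ of this ring. If $X$ did not preserve $W$, there would be $z\in\mathfrak n$ with $Dz$ a unit. Then $0=D(z^2)=2zDz$ would give $z=0$, which is absurd. This proves the claim, and the claim contradicts Corollary~\ref{crl:simple}.
\end{proof}

Let $\cI_k$ be the scheme over $\ZZ[1/2]$ which parametrizes tuples $(A,W_1,\ldots,W_k)$ with $A$ Lagrangian and $e_{W_i}\in A$ for all $i$.

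\begin{crl}\label{crl:smooth}
Let $T$ and $A$ be as in Proposition~\ref{prp:quadrics}, and let $W_1,\ldots,W_k$ be distinct members of $T$. Then $\cI_k$ is smooth of relative dimension $55-k$ at $(A,W_1,\ldots,W_k)$.
\end{crl}

\begin{proof}
The Lagrangian Grassmannian has dimension $55$, and its tangent vectors at $A$ are the symmetric bilinear forms $b$ on $A$. In its product with $G^k$, the scheme $\cI_k$ is the zero locus of a section of a bundle of rank $10k$. The $i$-th component of the differential takes values in $\bw^3V/A=A^\vee$. It sends $b$ to $\pm b(e_{W_i},\cdot)$, and it maps the tangent space to the $i$-th factor $G$ onto the annihilator of $A\cap S_{W_i}$. So the differential is onto if the restrictions of the forms $b(e_{W_i},\cdot)$ to the spaces $A\cap S_{W_i}$ can be prescribed arbitrarily. This follows from Proposition~\ref{prp:quadrics}.
\end{proof}

\begin{proof}[Proof of Item~(2) of Theorem~\ref{thm:main}]
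Let $T=\{W_1,\ldots,W_k\}$ be complete and let $A\supset B$ be a Lagrangian. We have $k\ge9$ by Claim~\ref{clm:lagr}. The tangent space to $\cI_k\otimes\KK$ at the corresponding point has dimension $55-k$. The Lie algebra $\mathfrak{pgl}(V)$ maps to it. By Corollary~\ref{crl:simple} this map is injective, even after projecting to $G^k$. Hence $35\le55-k$, that is $k\le20$.

If $T$ has rank $9$, the Lagrangians containing $B$ form a pencil, which is contracted by the projection to $G^k$. So in this case $k\le19$, and the families of rank $9$ form a set of dimension at most $54-k$.

Let $\cI_k^0\subset\cI_k$ be the open set where the $W_i$ are distinct, the $e_{W_i}$ span $A$, and $\Theta_A$ is finite. By Claim~\ref{clm:lagr} and Corollary~\ref{crl:smooth} it is smooth of relative dimension $55-k$. For $10\le k\le20$ it has $\KK$-points: choose $k$ spanning members of the family of Corollary~\ref{crl:twenty}. The points of $\cI^0_k\otimes\KK$ at which $\Theta_A$ contains a further plane lie in the image of $\cI^0_{k+1}\otimes\KK$, which has smaller dimension. So a general point gives a complete family of exactly $k$ planes. The number of moduli is $55-k-35=20-k$.

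Finally let $T,T'$ be complete families of $20$ planes; they have rank $10$. Kapustka and Verra~\cite{kv} prove that over $\CC$ any two such families are projectively equivalent. By the Lefschetz principle the same holds whenever $p=0$. Let $p>2$. Since $\cI^0_{20}$ is smooth, $T$ and $T'$ lift to the ring of Witt vectors of $\KK$, and the generic fibers are complete families of $20$ planes. After reordering, the generic fibers are related by a matrix $g$ over a finite extension of the fraction field. Scale $g$ so that its entries are integral and one of them is a unit. Its reduction is non-zero and maps each $W_i$ into $W'_i$. It is invertible by Corollary~\ref{crl:simple}.
\end{proof}

\section{Lower bound in characteristic $2$}\label{sec:lower}

By Claim~\ref{clm:lagr} and Propositions~\ref{prp:examples}, \ref{prp:ten} and~\ref{prp:uppertwo}, it only remains to exclude families of $9$ planes when $p=2$. Throughout this section $p=2$, and we suppose that $T$ is a complete family of $9$ planes.

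The vectors $e_W$, $W\in T$, form a basis of $B$. The restriction of $q$ to $B^\perp$ is a product $uw$ of linear forms, where
\[
A_+=\{w=0\}\in\LL_+,\qquad A_-=\{u=0\}\in\LL_-.
\]
Let $Z=\PP(B^\perp)\cap G$ and $\Theta_\pm=\Theta_{A_\pm}$. All three schemes have support $T$. Since $uw=0$ on $Z$, the length of $Z$ at a point is at most the sum of the lengths of $\Theta_+$ and $\Theta_-$. As $42=22+20$, we get
\begin{equation}\label{additive}
\operatorname{length}_WZ=\operatorname{length}_W\Theta_++\operatorname{length}_W\Theta_-,\qquad W\in T.
\end{equation}
Call a point $P\in T$ \emph{degenerate} if the length $\mu_P$ of $\Theta_+$ at $P$ exceeds $1$. Let $d$ be the number of degenerate points. Below, sums over $P$ run over these points.

\begin{clm}\label{clm:du}
At a degenerate point the tangent space to $\Theta_+$ has dimension $2$, and $du$ does not vanish on it. Moreover $\sum\mu_P=13+d$ and $d\le3$.
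\end{clm}

\begin{proof}
By Proposition~\ref{prp:length} every point of $\Theta_-$ has embedding dimension $1$, since otherwise the total length would be at least $8+8\cdot2>20$. The first statement follows, because $\Theta_+\cap\{u=0\}\subset\Theta_-$. Next $\sum\mu_P+(9-d)=22$, and $\mu_P\ge4$ gives $d\le4$. If $d=4$ the lengths are $4,4,4,5$, which is impossible.
\end{proof}

Choose a non-degenerate $W_0\in T$. By Lemma~\ref{lmm:verra} we may identify $\Theta_+\setminus\{W_0\}$ with $\Crit(f)\subset\PP^2\times\PP^2$. This scheme has eight points. Let $H$ be the $9$-dimensional space of forms of bidegree $(1,1)$. Up to scalars, $u$ is the only element of $H$ vanishing at all eight points.

In a standard affine chart with coordinates $z_1,\ldots,z_4$, we denote partial derivatives by subscripts. The Hessian $(f_{ij})$ is alternating. Its Pfaffian is
\[
\chi=f_{12}f_{34}+f_{13}f_{24}+f_{14}f_{23},
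\]
which is a unit exactly at the non-degenerate points. Let $\cO_P$ be the local ring of $\Crit(f)$ at a degenerate point $P$, and let $\beta_P\ge1$ be the colength of the ideal
\[
\mathfrak a_P=\{g\in\cO_P\mid g^2\in\chi\cO_P\}.
\]
These ideals define a subscheme $\Sigma\subset\Crit(f)$ of length $\beta=\sum\beta_P$.

\begin{lmm}\label{lmm:local}
We have $\mu_P\ge4\beta_P$, with equality if and only if $\chi=0$ in $\cO_P$. If $\beta_P\le2$, then $\mu_P\le6\beta_P+1$.
\end{lmm}

\begin{proof}
A change of coordinates multiplies the class of $\chi$ in $\cO_P$ by a unit. The Hessian has rank $2$ at $P$, so we can split off a hyperbolic term. Thus in suitable formal coordinates, and modulo squares,
\[
f=z_3z_4+xa^2+yb^2+xyc^2,\qquad a,b,c\in(x,y)\subset\KK[[x,y]].
\]
Then $\cO_P=\KK[[x,y]]/(a^2+yc^2,\ b^2+xc^2)$ and $\chi=c^2$, so that
\[
\cO_P/(\chi)=\KK[[x,y]]/(a^2,b^2,c^2).
\]
The ring $\KK[[x,y]]$ is free of rank $4$ over its subring of squares. Hence $\mathfrak a_P=(a,b,c)$, and $\cO_P/(\chi)$ has length $4\beta_P$. This proves the first statement.

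If $\beta_P\le2$, the ideal $(a,b,c)\subset\KK[[x,y]]$ is generated by two of $a,b,c$. If $c\in(a,b)$, then $\chi=0$ in $\cO_P$ by Nakayama's lemma. Otherwise we may assume by symmetry that $a=sb+tc$. Then the ideal of $\Crit(f)$ is
\[
(b^2+xc^2,\ c^2\gamma),\qquad \gamma=y+xs^2+t^2.
\]
So $\mu_P=4\beta_P+r$, where $r$ is the intersection multiplicity of $b^2+xc^2$ and $\gamma$. If $\gamma$ is a unit then $r=0$. If not, $\{\gamma=0\}$ is a smooth curve with local parameter $x$. On this curve one of $b,c$ has order at most $\beta_P$. The orders of $b^2$ and $xc^2$ have different parity, so $r\le2\beta_P+1$.
\end{proof}

The following identity is modelled on the Cartier operator.

\begin{lmm}\label{lmm:cartier}
There are a linear form $\lambda$ on $H$ and a linear map $\Phi\colon H\to\{n^2\mid n\in H\}$ with the following property. If $\lambda(m)=0$, then in each standard chart
\[
\Phi(m)=\chi m+\sum_j\xi_jf_j,\qquad \xi_j\equiv\sum_{i\ne j}m_if_{rs}\pmod{m,f_1,\ldots,f_4},
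\]
where $\{r,s\}$ is the complement of $\{i,j\}$ in $\{1,2,3,4\}$.
\end{lmm}

\begin{proof}
Write $f=\sum t_a$ as a sum of monomials with coefficients, and put $h=\sum_{a<b}t_at_b$. For $I\subset\{1,2,3,4\}$ let $\partial_I=\prod_{i\in I}\partial_i$, and let $\partial=\partial_1\partial_2\partial_3\partial_4$. On a form of odd degree in each of the two sets of variables, $\partial$ selects the monomials whose six exponents are odd and divides them by $x_1x_2x_3y_1y_2y_3$. This description does not depend on the chart. So $\lambda(m)=\partial(mf)$ is a constant, and $\Phi(m)=\partial(mh)$ is the square of an element of $H$.

If $|I|\ge2$, then
\[
\partial_Ih=\sum\partial_{I'}f\cdot\partial_{I''}f,
\]
the sum being over the unordered decompositions $I=I'\sqcup I''$, empty parts allowed. Indeed the two sides differ by $2^{|I|-1}\sum_at_a\partial_It_a=0$. Now expand $\partial(mh)$ by Leibniz's rule, noting that $\partial_Im=0$ for $|I|\ge3$. The terms containing the undifferentiated factor $f$ add up to $\lambda(m)f=0$. The other terms are $\chi m$ and those of the shapes $mf_jf_{irs}$, $m_if_jf_{rs}$ and $m_{rs}f_if_j$.
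\end{proof}

The next proposition finishes the proof of Theorem~\ref{thm:main}.

\begin{prp}
If $p=2$, there is no complete family of $9$ planes.
\end{prp}

\begin{proof}
We keep the above notation. If $\beta\le2$, then Lemma~\ref{lmm:local} gives $\sum\mu_P\le12+d$, against Claim~\ref{clm:du}. Also $4\beta\le13+d\le16$. So $\beta$ is $3$ or $4$.

\emph{Suppose that $\beta=3$.} There is at most one point $P$ with $\chi=0$ in $\cO_P$. Indeed, if there were two, Lemma~\ref{lmm:local} would give $\sum\mu_P=12$ for $d=2$, and $\sum\mu_P\le4+4+7$ for $d=3$. Both contradict Claim~\ref{clm:du}.

The finite scheme $\Crit(f)\subset\PP^8$ is cut out by quadrics, so $\Sigma$ does not lie on a line. Hence the elements of $H$ vanishing on $\Sigma$ form a space of dimension $6$. By Lemma~\ref{lmm:cartier} and the definition of $\Sigma$, the map $\Phi$ sends $\ker\lambda$ into the space of their squares. So $N=\ker\lambda\cap\ker\Phi$ has dimension at least $2$.

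Each $m\in N$ satisfies $\chi m=0$ on $\Crit(f)$. So it vanishes at every point in whose local ring $\chi$ is non-zero. Only the multiples of $u$ vanish at all eight points. It follows that there is a point $P$ with $\chi=0$ in $\cO_P$, and that $u\in N$.

Write $\chi=\sum g_jf_j$ near $P$. Lemma~\ref{lmm:cartier} for $m=u$ gives $\sum(\xi_j+ug_j)f_j=0$. The $f_j$ form a regular sequence at $P$, so $\xi_j(P)=0$ for all $j$. In other words
\[
du\wedge\sum_{r<s}f_{rs}\,dz_r\wedge dz_s=0\quad\text{at $P$.}
\]
The $2$-form has rank $2$, and its kernel is the tangent space to $\Crit(f)$. So $du$ vanishes on this tangent space, against Claim~\ref{clm:du}.

\emph{Suppose that $\beta=4$.} Then $d=3$, and $\chi=0$ in $\cO_P$ at all three degenerate points. Choose $0\ne m\in H$ vanishing on $\Sigma$ and at four of the five non-degenerate critical points. Let $W'$ be the fifth. View $m$ as a linear form on $A_+$ vanishing at $W_0$, and extend it to $B^\perp$.

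We have $m^2=0$ on $\Theta_+\setminus\{W'\}$, so $um^2=0$ on $Z\setminus\{W'\}$. The maximal ideal of $\cO_{Z,W'}$ is generated by $w$, so it annihilates $u$. Moreover $u\ne0$ in this ring, by~\eqref{additive}. If $m(W')\ne0$, the cubic $um^2$ would generate an ideal of length $1$ in $\cO_Z$, against Lemma~\ref{lmm:duality}. Thus $m$ vanishes at all eight points, and it is proportional to $u$ on $A_+$.

It follows that $u^2=0$ in $\cO_P$ at each degenerate point. So $\Theta_+\cap\{u=0\}$ has length at least $\mu_P/2$ there, and these numbers add up to $8$. This scheme is contained in $\Theta_-$, which has total length $20$, and length at least $2$ at each of the other six points. Therefore equality holds throughout.

At the degenerate points we get $w=0$ on $\Theta_-$, that is $w\in(u)$, and hence $w^2=0$ on $Z$. At the other six points~\eqref{additive} gives $\cO_{Z,W}=\KK[w]/(w^3)$. Let $l$ be a linear form which vanishes at every point of $T$ except $W_0$. The cubic $w^2l$ generates an ideal of length $1$ in $\cO_Z$. This contradicts Lemma~\ref{lmm:duality}.
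\end{proof}

\end{document}
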